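\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{remark}[prop]{Remark}

\title[Baouendi-Grushin observability through orthogonality]
{Observability of Baouendi-Grushin-type equations through weighted orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the resolvent estimate of Letrouit and Sun
for the operator $\Delta_\gamma=\partial_x^2+|x|^{2\gamma}\partial_y^2$,
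$\gamma\geq1$, observed from a horizontal strip. It rests on the fact that the
vertical Fourier modes of a quasimode are almost orthogonal for the measure
$|x|^{2\gamma}dx$. This handles all vertical frequencies at once, with no
microlocal analysis. We then give a self-contained proof of their trichotomy for
the observability of $i\partial_tu-(-\Delta_\gamma)^su=0$, which now holds for
every real $s>0$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation}
Let $M=(-1,1)_x\times\T_y$ with $\T=\R/2\pi\Z$, and let
\[
P=-\Delta_\gamma=-\partial_x^2-a(x)\partial_y^2,\qquad a(x)=|x|^{2\gamma},
\]
with Dirichlet boundary conditions. A \emph{horizontal strip} is a set
$(-1,1)\times I$, where $I\subset\T$ is a non-empty open interval. There are two
obstacles to observing high-frequency waves from such a strip. Horizontal rays
may never meet it, so the geometric control condition of \cite{BLR} fails.
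Moreover, waves concentrated near $x=0$ travel slowly in the vertical direction.

Burq and Sun \cite{BS} showed that for $\gamma=1$ the Schr\"odinger equation is
nevertheless observable, after a minimal time which they computed. Letrouit and
Sun \cite{LS} proved the sharp resolvent estimate for all $\gamma\geq1$, and
deduced for which integers $s$ the group $e^{-itP^s}$ is observable. Both works
divide the vertical frequencies into four regimes. These are treated with
positive commutators, semiclassical measures propagated up to the boundary, and
a normal form which reduces the lowest frequencies to a control theorem on the
flat torus. The later study of the damped operator by Arnaiz and Sun \cite{AS}
uses two-microlocal measures and further normal forms. Our purpose is to prove
the two theorems of \cite{LS} without any of these reductions.

\subsection{Main results}
Write $v=\sum_{n\in\Z}v_n(x)e^{iny}$. The self-adjoint operator $P$ is the
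orthogonal sum of the operators
\[
L_n=-\partial_x^2+n^2a(x),\qquad D(L_n)=H^2(-1,1)\cap H^1_0(-1,1).
\]
In particular, $D(P)$ contains every $v$ with
$\partial_x^2v,\ a\partial_y^2v\in L^2(M)$ and $v_{|\partial M}=0$, which is the
class considered in \cite{LS}. We write $\|\cdot\|$ and $\|\cdot\|_\omega$ for
the norms of $L^2(M)$ and $L^2(\omega)$, where $\omega\subset M$ is measurable.

\begin{thm}[{\cite[Theorem 1]{LS}}]\label{t:res}
Let $\gamma\geq1$ be real, and suppose that $\omega$ contains a horizontal
strip. Then there are $C,h_0>0$ such that
\begin{equation}\label{e:res}
\|v\|\leq C\big(\|v\|_\omega+h^{-(\gamma+1)}\|(h^2\Delta_\gamma+1)v\|\big),
\qquad v\in D(P),\quad 0<h\leq h_0.
\end{equation}
\end{thm}

For $s>0$, the equation
\begin{equation}\label{e:schrod}
i\partial_tu-P^su=0,\qquad u_{|t=0}=u_0\in L^2(M),
\end{equation}
is called \emph{observable from $\omega$ in time $T>0$} if, for some $C>0$ and
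all $u_0$,
\begin{equation}\label{e:obs}
\|u_0\|^2\leq C\int_0^T\|e^{-itP^s}u_0\|_\omega^2\,dt.
\end{equation}
We say that $\omega$ \emph{avoids} a set $J\subset\T$ if it is disjoint from
$(-r,r)\times J$ for some $r>0$. Let $\mu_0>0$ be the lowest eigenvalue of
$-\partial_z^2+|z|^{2\gamma}$ on $L^2(\R)$.

\begin{thm}[{\cite[Theorem 2]{LS} for integer $s$}]\label{t:main}
Let $\gamma\geq1$ and $s>0$ be real.
\begin{enumerate}
\item If $s>\frac{\gamma+1}2$ and $\omega$ contains a horizontal strip, then
\eqref{e:schrod} is observable from $\omega$ in every time $T>0$.
\item If $s=\frac{\gamma+1}2$ and $\omega$ contains a horizontal strip, there is
$T_{\inf}\in[0,\infty)$ such that \eqref{e:schrod} is observable from $\omega$
exactly for $T>T_{\inf}$. If in addition $\omega$ avoids an interval of length
$l>0$, then $T_{\inf}\geq l/\mu_0^s>0$.
\item If $s<\frac{\gamma+1}2$ and $\omega$ avoids a set of positive measure,
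then \eqref{e:schrod} is not observable from $\omega$ in any time.
\end{enumerate}
\end{thm}

A few comments relate this statement to that of \cite{LS}.
\begin{itemize}
\item All the conditions on $\omega$ hold for $\omega=(-1,1)\times I$ when $I$
is open, non-empty and not dense. This is how the phrase ``strict open subset''
is used in \cite[Section 4]{LS}. Some such condition is necessary for the
negative assertions, as $I=\T\setminus\{0\}$ shows. Point (3) also covers every
$\omega$ which misses a neighborhood of a point $(0,y_0)$.
\item Point (2) is printed in \cite{LS} with $T\geq T_{\inf}$. The inequality
has to be strict, because the set of observability times is always open (see
the end of Section \ref{s:obs}). The proof in \cite{LS} also concerns
$T>T_{\inf}$.
\item The extension to non-integer $s$ was anticipated in \cite{LS}. It needs no
extra argument here.
\end{itemize}

\subsection{Comments and sketch of proof}
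Suppose first that $Pv=Ev$. Then $v_n''+Ev_n=n^2av_n$ for each $n$. We read this
as a Sturm-Liouville problem in which $E$ is fixed, \emph{$n^2$ is the
eigenvalue and $a$ is the weight}. Modes with $|n|\neq|m|$ are therefore
orthogonal in $L^2(a\,dx)$. Consequently the density
\[
q=a\,\big(E|v|^2+|\partial_yv|^2\big),
\]
once integrated in $x$, only contains interferences between $n$ and $-n$, and
these cannot cancel it on an interval. For a quasimode, Green's formula gives
the same conclusion with an explicit error. Integrations by parts then show that
the total mass of $q$ controls $E\|v\|^2$, and that its mass in a smaller strip
is controlled by $E\|v\|_\omega^2$, up to $O(\|v\|^2)$. This proves Theorem
\ref{t:res} (Section \ref{s:res}). The positive and negative parts of Theorem
\ref{t:main} are proved in Sections \ref{s:obs} and \ref{s:nonobs}.

We do not know of an earlier use of this weighted orthogonality in the present
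problem. The other ideas have clear precedents. Separating variables to control
bouncing ball modes goes back to Burq and Zworski \cite{BZ05}, and bounding a
Gram matrix from below by its diagonal is Ingham's method \cite{In}. Lemma
\ref{l:virial} is a Rellich multiplier estimate, in the spirit of \cite{BHW} and
of the commutator arguments of \cite{BS,LS}. Section \ref{s:obs} combines the
Fourier transform in time of Burq-Zworski \cite{BZ04} and Miller
\cite{Mi05,Mi12} with the compactness-uniqueness scheme of \cite{BLR}. The
holomorphic extension in time used there also appears in Burq and Zhu
\cite{BZhu}. Section \ref{s:nonobs} uses the ground states of
\cite[Section 9]{BS} and \cite[Section 4]{LS}, but needs neither their precise
asymptotics nor Poisson summation. No result of these papers is assumed.

\section{Proof of Theorem \ref{t:res}}\label{s:res}

We normalize $dy$ to have total mass one, and let $I$ be an open interval with
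$(-1,1)\times I\subset\omega$. Constants $C$ are independent of $v$ and of the
spectral parameter $E\geq1$.

\subsection{A priori estimates}
Extending by zero and setting $z=|n|^{1/(\gamma+1)}x$ in the quadratic form of
$L_n$ gives $L_n\geq\mu_0|n|^{2/(\gamma+1)}$. Also $L_n\geq L_0>1$. Hence $P$
has compact resolvent and $P>1$.

Let $V_E$ be the spectral subspace of $P$ for the interval $[E-1,E+1]$. An
element of $V_E$ is a finite sum $\sum v_n(x)e^{iny}$, with
$v_n\in C^2([-1,1])$, $v_n(\pm1)=0$ and $\mu_0|n|^{2/(\gamma+1)}\leq E+1$. This
justifies all the computations below. For $v\in V_E$ we set
\[
f=(P-E)v,\qquad q=a\,\big(E|v|^2+|\partial_yv|^2\big),
\]
and we note that
\begin{equation}\label{e:apriori}
\|f\|\leq\|v\|,\qquad \|\partial_yv\|\leq CE^{\frac{\gamma+1}2}\|v\|.
\end{equation}
For a real function $w\in C^2(\ov M)$, multiplying $Pv=Ev+f$ by $w\ov v$ and
integrating by parts gives
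\begin{equation}\label{e:energy}
\begin{aligned}
\int_Mw\big(|\partial_xv|^2+a|\partial_yv|^2\big)
&=E\int_Mw|v|^2+\Re\int_Mwf\ov v+\frac12\int_M(\Delta_\gamma w)|v|^2\\
&\leq E\int_Mw|v|^2+C_w\|v\|^2.
\end{aligned}
\end{equation}

\subsection{Weighted orthogonality}
Fix $\chi\in C_c^\infty(I)$ with $\chi\geq0$ and $\int_\T\chi\,dy=1$, and put
$\chi_k=\int_\T\chi(y)e^{iky}dy$. Then $\chi_0=1$ and $S:=\sum_k|\chi_k|<\infty$.
For $k\neq0$ we have $|\chi_k|<1$, since $e^{iky}$ is not constant on any
interval. As $\chi_k\to0$, it follows that $\rho:=\sup_{k\neq0}|\chi_k|<1$.

\begin{lemma}\label{l:orth}
For $v\in V_E$,
\[
(1-\rho)\int_Mq\leq\int_M\chi(y)q+2S\|f\|\big(E\|v\|+\|\partial_yv\|\big).
\]
\end{lemma}

\begin{proof}
Let $G_{n,m}=\int_{-1}^1a\,v_n\ov{v_m}\,dx$. Then
\begin{equation}\label{e:gram}
\int_M\chi q=\sum_{n,m}\chi_{n-m}(E+nm)G_{n,m}.
\end{equation}
The terms with $m=n$ add up to $\int_Mq$. Since
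$2|G_{n,-n}|\leq G_{n,n}+G_{-n,-n}$ and $|E-n^2|\leq E+n^2$, the terms with
$m=-n\neq0$ contribute at most $\rho\int_Mq$ in modulus.

Now let $|n|\neq|m|$. We have $f_n=(L_n-E)v_n$ and $L_n-L_m=(n^2-m^2)a$, so the
symmetry of $L_m$ gives, in $L^2(-1,1)$,
\[
(n^2-m^2)\,G_{n,m}=(f_n,v_m)-(v_n,f_m).
\]
Moreover $|n^2-m^2|\geq|n|+|m|\geq1$, so that
\[
\frac{|E+nm|}{|n^2-m^2|}\leq E+\min(|n|,|m|).
\]
The remaining terms of \eqref{e:gram} thus contribute at most
\[
2\sum_{n,m}|\chi_{n-m}|\,\|f_n\|_{L^2_x}\,(E+|m|)\|v_m\|_{L^2_x}
\leq2S\|f\|\big(E\|v\|+\|\partial_yv\|\big),
\]
by the Cauchy-Schwarz inequality for each fixed value of $n-m$.
\end{proof}

\begin{cor}\label{c:uc}
No eigenfunction of $P$ vanishes on $\omega$.
\end{cor}

\begin{proof}
If $Pv=Ev$ and $v=0$ on $\omega$, then $f=0$ and $\chi q=0$. Lemma \ref{l:orth}
gives $q=0$, hence $v=0$.
\end{proof}

\subsection{Removing the weight}
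\begin{lemma}\label{l:virial}
For $v\in V_E$, we have $E\|v\|^2\leq C\int_Mq+C\|v\|^2$.
\end{lemma}

\begin{proof}
Let $b=x^2a\in C^2([-1,1])$ and $\theta=x(1-b)$. Then $0\leq b\leq a$,
$|\theta|\leq1$, $\theta(\pm1)=0$, and
\[
\theta'=1-(2\gamma+3)b,\qquad
(a\theta)'=(2\gamma+1)a-(4\gamma+3)ab\leq(2\gamma+1)a.
\]
Multiply $f=-\partial_x^2v-a\partial_y^2v-Ev$ by $2\theta\,\partial_x\ov v$,
take the real part and integrate by parts. There are no boundary terms, and we
find
\[
\int_M\theta'\big(|\partial_xv|^2+E|v|^2\big)
=\int_M(a\theta)'|\partial_yv|^2+2\Re\int_M\theta f\,\partial_x\ov v.
\]
By \eqref{e:apriori}, the last term is at most $\|v\|^2+\|\partial_xv\|^2$.
Therefore
\[
E\|v\|^2\leq(2\gamma+3)\int_Mb\big(|\partial_xv|^2+E|v|^2\big)
+(2\gamma+1)\int_Ma|\partial_yv|^2+\|v\|^2.
\]
We conclude by bounding $\int_Mb|\partial_xv|^2$ with \eqref{e:energy} for
$w=b$, and using $b\leq a$.
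\end{proof}

\subsection{End of the proof}
Let $v\in V_E$. From \eqref{e:energy} with $w=\chi(y)$, and from $a\leq1$, we get
\[
\int_M\chi q\leq CE\|v\|_\omega^2+C\|v\|^2.
\]
Together with Lemmas \ref{l:virial} and \ref{l:orth} and with
\eqref{e:apriori}, this yields
\[
E\|v\|^2\leq CE\|v\|_\omega^2+C\big(E+E^{\frac{\gamma+1}2}\big)\|f\|\|v\|+C\|v\|^2.
\]
For $E\geq E_0$ large enough, the last term is absorbed on the left. Dividing by
$E\|v\|$ and using $\|v\|_\omega\leq\|v\|$, we obtain
\begin{equation}\label{e:resE}
\|v\|\leq C\|v\|_\omega+C\big(1+E^{\frac{\gamma-1}2}\big)\|(P-E)v\|,\qquad E\geq E_0.
\end{equation}

For a general $v\in D(P)$, let $\widetilde v$ be its orthogonal projection onto
$V_E$. By the spectral theorem, both $\|v-\widetilde v\|$ and
$\|(P-E)\widetilde v\|$ are at most $\|(P-E)v\|$. Hence \eqref{e:resE} for
$\widetilde v$ implies \eqref{e:resE} for $v$, with a larger $C$. Since
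$\gamma\geq1$, the choice $E=h^{-2}$ gives \eqref{e:res}. \qed

\begin{remark}
The assumption $\gamma\geq1$ was used only in the last sentence. For
$0<\gamma<1$, a range not covered in \cite{LS}, the same proof gives
\eqref{e:res} with $h^{-2}$ in place of $h^{-(\gamma+1)}$.
\end{remark}

\section{Theorem \ref{t:main}: proofs of observability}\label{s:obs}

In this section $\omega$ contains a horizontal strip, and $A=P^s$.

\begin{prop}\label{p:abstract}
Suppose that there are $C,K,\tau_0>0$ such that
\begin{equation}\label{e:hautus}
\|v\|\leq C\|v\|_\omega+K\|(A-\tau)v\|,\qquad v\in D(A),\quad\tau\geq\tau_0.
\end{equation}
Then \eqref{e:schrod} is observable from $\omega$ in every time $T>\pi K$.
\end{prop}

\begin{proof}
Suppose that \eqref{e:obs} fails in time $T$. Then there are $u_j$ with
$\|u_j\|=1$ and $\int_0^T\|e^{-itA}u_j\|_\omega^2dt\to0$. After extraction,
$u_j\rightharpoonup u$ weakly, and $e^{-itA}u=0$ on $(0,T)\times\omega$.

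We first show that $u=0$. Let $\Pi_\lambda$ be the spectral projectors of $A$,
indexed by its distinct eigenvalues $\lambda>0$. For $g\in L^2(M)$ vanishing
outside $\omega$, the series
\[
F(t)=(e^{-itA}u,g)=\sum_\lambda e^{-it\lambda}(\Pi_\lambda u,g)
\]
has summable coefficients. So $F$ is continuous for $\Im t\leq0$ and holomorphic
for $\Im t<0$. It vanishes on $(0,T)$, hence everywhere by Schwarz reflection.
Therefore
\[
(\Pi_\lambda u,g)=\lim_{R\to\infty}\frac1R\int_0^Re^{it\lambda}F(t)\,dt=0.
\]
Each $\Pi_\lambda u$ thus vanishes on $\omega$, and $u=0$ by Corollary
\ref{c:uc}.

Now let $\psi(t)=\sin(\pi t/T)\mathbf 1_{[0,T]}(t)\in H^1(\R)$, let
$\widehat\psi$ be its unitary Fourier transform, and set
\[
U_j(\tau)=\frac1{\sqrt{2\pi}}\int_\R e^{it\tau}\psi(t)e^{-itA}u_j\,dt
=\widehat\psi(A-\tau)u_j.
\]
Since $\sigma\widehat\psi(\sigma)$ is bounded, $U_j(\tau)\in D(A)$. The spectral
theorem and Plancherel's formula give
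\[
\int_\R\|U_j\|^2d\tau=\|\psi\|_{L^2}^2,\qquad
\int_\R\|(A-\tau)U_j\|^2d\tau=\|\psi'\|_{L^2}^2,\qquad
\int_\R\|U_j\|_\omega^2\,d\tau\to0.
\]
Moreover $\int_{-\infty}^{\tau_0}\|U_j\|^2d\tau=(\kappa(A)u_j,u_j)$, where
$\kappa(\lambda)=\int_{\lambda-\tau_0}^\infty|\widehat\psi|^2$ tends to $0$ as
$\lambda\to+\infty$. The operator $\kappa(A)$ is compact and
$u_j\rightharpoonup0$, so this integral tends to $0$. Apply \eqref{e:hautus} to
$U_j(\tau)$, take norms in $L^2((\tau_0,\infty),d\tau)$ and let $j\to\infty$.
We get
\[
\|\psi\|_{L^2}\leq K\|\psi'\|_{L^2}=\frac{\pi K}T\|\psi\|_{L^2},
\]
that is, $T\leq\pi K$.
\end{proof}

\begin{proof}[Proof of Point (1) and of the first assertion of Point (2)]
Here $s\geq\frac{\gamma+1}2\geq1$, so
$|\lambda^s-E^s|\geq E^{s-1}|\lambda-E|$ for all $\lambda\geq0$. By
\eqref{e:resE} and the spectral theorem,
\[
\|v\|\leq C\|v\|_\omega+CE^{\frac{\gamma+1}2-s}\|(A-E^s)v\|,
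\qquad v\in D(A),\quad E\geq E_0.
\]
If $s>\frac{\gamma+1}2$, then \eqref{e:hautus} holds for any $K>0$ once $\tau_0$
is large, which proves Point (1). If $s=\frac{\gamma+1}2$, it holds for some
$K$, so the set of observability times is non-empty. This set is stable under
increasing $T$. It is also open: if \eqref{e:obs} holds and
$0<\varepsilon<\min(T,1/C)$, then by unitarity
\[
(1-C\varepsilon)\|u_0\|^2\leq C\int_0^{T-\varepsilon}\|e^{-itA}u_0\|_\omega^2\,dt.
\]
It is therefore a half-line $(T_{\inf},\infty)$.
\end{proof}

\section{Theorem \ref{t:main}: proofs of non-observability}\label{s:nonobs}

We now assume that $0<s\leq\frac{\gamma+1}2$. We set $c=\mu_0^s$ in the case of
equality, and $c=0$ otherwise. We shall see that ground states carry any
vertical profile at speed $c$.

Let $\phi$ be the positive, even, normalized ground state of
$-\partial_z^2+|z|^{2\gamma}$ on $\R$. For large $z$ we have $\phi''\geq\phi$,
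and $\phi(z)\to0$, so $\phi(z)\leq Ce^{-z}$ by the maximum principle. For
$n\geq1$ and $|x|\leq1$, put
\[
\ell_n=n^{\frac1{\gamma+1}},\qquad \nu_n=\mu_0\ell_n^2,\qquad
p_n(x)=\ell_n^{1/2}\big(\phi(\ell_nx)-\phi(\ell_n)\big).
\]
Then $p_n\in D(L_n)$, and
\begin{equation}\label{e:quasi}
(L_n-\nu_n)p_n=\ell_n^{1/2}\phi(\ell_n)(\nu_n-n^2a)=O_{L^2}(n^{-N})
\quad\text{for every }N.
\end{equation}
Extended by zero, $p_n$ equals $\ell_n^{1/2}\phi(\ell_n\,\cdot)+o(1)$ in
$L^2(\R)$. Dilations act continuously on $L^2(\R)$, and $\ell_{n+k}/\ell_n\to1$
for fixed $k\in\Z$. Hence, for fixed $r>0$ and $k\in\Z$, as $n\to+\infty$,
\begin{equation}\label{e:pn}
\|p_n\|_{L^2}\to1,\qquad \|p_n\|_{L^2(|x|\geq r)}\to0,\qquad
\|p_{n+k}-p_n\|_{L^2}\to0.
\end{equation}

\begin{prop}\label{p:transport}
For $g\in L^2(\T)$ and $t\geq0$, as $n\to+\infty$,
\[
\big\|e^{-itP^s}\big(p_n(x)e^{iny}g(y)\big)
-e^{-it\nu_n^s}p_n(x)e^{iny}g(y-ct)\big\|\to0.
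\]
\end{prop}

\begin{proof}
For $\lambda\geq0$ and $\nu>0$,
\[
|e^{-it\lambda^s}-e^{-it\nu^s}|\leq C_s(1+t\nu^s)\frac{|\lambda-\nu|}\nu.
\]
This follows from the mean value theorem when $|\lambda-\nu|\leq\nu/2$, and is
trivial otherwise. With \eqref{e:quasi} and the spectral theorem, it gives
$e^{-itL_n^s}p_n=e^{-it\nu_n^s}p_n+o_{L^2}(1)$.

Both terms in the statement are linear in $g$ and bounded uniformly in $n$. By
density we may therefore take $g(y)=e^{iky}$. Using \eqref{e:pn} to replace
$p_n$ by $p_{n+k}$ and back, we find
\[
e^{-itP^s}\big(p_ne^{i(n+k)y}\big)=e^{-it\nu_{n+k}^s}\,p_ne^{i(n+k)y}+o_{L^2}(1).
\]
Finally $\nu_n^s=\mu_0^s\,n^{2s/(\gamma+1)}$, so that
$\nu_{n+k}^s-\nu_n^s\to ck$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:main}]
Suppose that $\omega$ is disjoint from $(-r,r)\times J$. In Point (3), where
$c=0$ and $J$ has positive measure, let $T>0$ be arbitrary and take
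$g=\mathbf 1_J$. In Point (2), where $J=(y_0,y_0+l)$, let $T<l/c$ and take
$g=\mathbf 1_{(y_0,\,y_0+l-cT)}$.

In both cases $g\neq0$, and $g(\cdot-ct)$ vanishes outside $J$ for
$0\leq t\leq T$. The $L^2(\omega)$ norm of $p_n(x)e^{iny}g(y-ct)$ is then at most
$\|p_n\|_{L^2(|x|\geq r)}\|g\|_{L^2}$. Let $u_n=p_n(x)e^{iny}g(y)$. Proposition
\ref{p:transport}, \eqref{e:pn} and dominated convergence in $t$ give
\[
\|u_n\|\to\|g\|_{L^2}>0,\qquad \int_0^T\|e^{-itP^s}u_n\|_\omega^2\,dt\to0.
\]
So \eqref{e:obs} fails. This proves Point (3), and the bound
$T_{\inf}\geq l/\mu_0^s$ in Point (2).
\end{proof}

\end{document}
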